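\documentclass[a4paper,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\D}{\mathop{}\!\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\title[Sharp convexity estimates on spheres]
{Sharp convexity estimates on spheres: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the sharp complex convexity estimate in $\RR^n$ due to
Ivanisvili, Lindenberger, M\"uller and Schmuckenschl\"ager. It uses only the
divergence theorem and Jensen's inequality, and it treats all $n\ge2$ and
$0<p\le2$ at once. The same argument gives hypercontractivity of linear
polynomials for ultraspherical measures when $p\le2\le q$.
\end{abstract}

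\maketitle

\section{Introduction}

This note is concerned with the complex convexity estimate
\begin{equation}\label{circle}
 \left(\frac1{2\pi}\int_0^{2\pi}|x+ae^{i\theta}|^p\D\theta\right)^{\frac2p}
 \ge |x|^2+\frac p2\,a^2
 \qquad\text{for } x\in\mathbb{C},\ a\ge0,\ 0<p\le2,
\end{equation}
and with its analogue in higher dimensions. The case $p=1$ goes back to
A.~Bonami \cite{Bon}; see also W.~J.~Davis, D.~J.~H.~Garling and
N.~Tomczak-Jaegermann \cite{DGT}. For general $p$ the estimate is a consequence
of F.~Weissler's hypercontractivity theorem on the circle \cite{Wei}.
A.~B.~Aleksandrov \cite{Ale} found a short complex analytic proof, and
A.~Lindenberger, P.~F.~X.~M\"uller and M.~Schmuckenschl\"ager \cite{LMS} gave one
that rests on Green's function of the disk. We refer to \cite{ILMS} for this
history.

P.~Ivanisvili, Lindenberger, M\"uller and Schmuckenschl\"ager
\cite[Theorem 2.1]{ILMS} showed that \eqref{circle} persists on the unit sphere
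of $\RR^n$, with the best constant $\frac{n+p-2}{n}$ in place of $\frac p2$.
Their proof, the only one known to us, expresses the $p$-th moment of $|x-az|$
through moments of order $p-2$ and bounds the latter from below by explicit
functions. For $n=3$ and $p\le1$ the bound comes from subharmonicity, and three
ranges of $a$ have to be examined. In the other cases with $n\ge3$ it comes from
a Gaussian representation of the Riesz kernel, and leads to an inequality in
three variables. The case $n=2$ is taken from the earlier literature.

In Section~\ref{main} we prove the whole theorem without any explicit bound.
We compare the moment of order $p-2$ with the unknown $p$-th moment itself. This
produces a first order differential inequality, which integrates exactly to the
sharp estimate.

The ingredients are classical. The divergence theorem is applied as in
\cite{LMS,ILMS}. Together with the smoothing of $|\cdot|^p$ used below, it also
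appears in work on Khinchin inequalities; see \cite{BC} and \cite[Lemma 3]{JTT}.
C.~Tang and T.~Tkocz \cite[Section 5.1]{TT} relate moments of orders $p$ and
$p-2$ by comparing means over balls and spheres. Applying Jensen's inequality to
spherical means is a standard device for semilinear elliptic inequalities. The
idea of differentiating the \emph{square} of the $L^p$ norm, and absorbing the
power $p-2$ by H\"older's inequality, comes from the proof of the optimal
$2$-uniform convexity of $L^p$; see K.~Ball, E.~Carlen and E.~Lieb \cite{BCL} and
\'E.~Ricard and Q.~Xu \cite{RX}. Our contribution is the observation that these
tools combine without loss in the constant.

Section~\ref{ultra} is not needed for the main theorem. There we run the same
argument for ultraspherical measures, that is, for a real dimension parameter.
This answers the hypercontractivity question of \cite{ILMS} in the range
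$p\le2\le q$.

\section{Main Theorem}\label{main}

We write $|\cdot|$ for the Euclidean norm on $\RR^n$, $B$ for the unit ball,
$\Sph^{n-1}$ for its boundary, and $\sigma$ for the rotation invariant
probability measure on $\Sph^{n-1}$.

\begin{theorem}[\cite{ILMS}]\label{thm-main}
Let $n\ge2$ be an integer and $0<p\le2$. The inequality
\begin{equation}\label{sphere}
 \left(\int_{\Sph^{n-1}}|x-az|^p\D\sigma(z)\right)^{\frac2p}\ge|x|^2+\lambda a^2
\end{equation}
holds for all $x\in\RR^n$ and $a\ge0$ if and only if
$\lambda\le\frac{n+p-2}{n}$.
\end{theorem}

We dispose of the necessity first. Let $|x|=1$. As $a\to0$, uniformly in
$z\in\Sph^{n-1}$,
\begin{equation}\label{taylor}
 |x-az|^p=1-pa\,(x\cdot z)
 +\frac p2\bigl(1+(p-2)(x\cdot z)^2\bigr)a^2+O(a^3).
\end{equation}
The means of $x\cdot z$ and $(x\cdot z)^2$ are $0$ and $\frac1n$. Hence the left
side of \eqref{sphere} equals $1+\frac{n+p-2}{n}a^2+O(a^3)$, which forces
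$\lambda\le\frac{n+p-2}{n}$.

For the sufficiency we recall the formula for the derivative of a spherical mean.

\begin{lemma}\label{lem}
If $f\in C^2(\RR^n)$ and $I(a)=\int_{\Sph^{n-1}}f(az)\D\sigma(z)$, then
\begin{equation}\label{green}
 I'(a)=a\int_0^1t^{n-1}\int_{\Sph^{n-1}}(\Delta f)(taz)\D\sigma(z)\D t
 \qquad\text{for } a\ge0.
\end{equation}
\end{lemma}

\begin{proof}
Let $\omega$ be the surface area of $\Sph^{n-1}$. The divergence theorem for the
field $y\mapsto(\nabla f)(ay)$ gives
\[
 I'(a)=\int_{\Sph^{n-1}}(\nabla f)(az)\cdot z\D\sigma(z)
 =\frac a\omega\int_B(\Delta f)(ay)\D y .
\]
In polar coordinates this is \eqref{green}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
We may take $\lambda=\frac{n+p-2}{n}>0$. Fix $x\in\RR^n$ and $\eps>0$, and let
$I(a)$ be the spherical mean of the smooth positive function
$f(y)=(|x-y|^2+\eps)^{p/2}$. Since $p\le2$,
\begin{equation}\label{laplace}
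 \Delta f=p\left(n-(2-p)\frac{|x-y|^2}{|x-y|^2+\eps}\right)f^{1-\frac2p}
 \ge pn\lambda\,f^{1-\frac2p}>0 .
\end{equation}
In particular $I$ is increasing, by \eqref{green}. The function
$s\mapsto s^{1-2/p}$ is convex and nonincreasing on $(0,\infty)$. So for
$0\le t\le1$, Jensen's inequality and $I(ta)\le I(a)$ give
\begin{equation}\label{jensen}
 \int_{\Sph^{n-1}}f(taz)^{1-\frac2p}\D\sigma(z)
 \ge I(ta)^{1-\frac2p}\ge I(a)^{1-\frac2p}.
\end{equation}
Inserting \eqref{laplace} and \eqref{jensen} into \eqref{green}, and using
$\int_0^1t^{n-1}\D t=\frac1n$, we obtain
\[
 I'(a)\ge p\lambda a\,I(a)^{1-\frac2p},
 \qquad\text{that is,}\qquad
 \frac{\mathrm{d}}{\mathrm{d}a}\,I(a)^{\frac2p}\ge2\lambda a .
\]
Therefore $I(a)^{2/p}\ge I(0)^{2/p}+\lambda a^2=|x|^2+\eps+\lambda a^2$.
As $\eps\to0$, $f(az)$ tends to $|x-az|^p$ uniformly on $\Sph^{n-1}$, and
\eqref{sphere} follows.
\end{proof}

\section{Hypercontractivity for ultraspherical measures}\label{ultra}

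For real $m>-1$ let $\nu_m$ be the probability measure on
$\Sph^1=\{z=e^{i\theta}\}$ proportional to $|\sin\theta|^m\D\theta$, and let
$\nu_{-1}=\frac12(\delta_1+\delta_{-1})$. It is asked in \cite{ILMS} for which
$(m,p,q,r)$ one has
\begin{equation}\label{hyper}
 \|1+rbz\|_{L^q(\nu_m)}\le\|1+bz\|_{L^p(\nu_m)}
 \qquad\text{for all } b\in\RR .
\end{equation}
The cases $m=-1$ and $m=0$ are covered by \cite{Bon} and \cite{Wei}, and the case
$6\le p\le q$ is settled in \cite{ILMS} by a logarithmic Sobolev inequality.
Theorem~\ref{thm-main} is the case $m=n-2$, $q=2$. Its proof extends as follows.

\begin{theorem}\label{thm-ultra}
Let $m\ge-1$ and $\max\{0,-m\}<p\le2\le q<\infty$. Then \eqref{hyper} holds
precisely when $r^2\le\frac{p+m}{q+m}$.
\end{theorem}

\begin{corollary}
Let $n\ge2$, $0<p\le2\le q<\infty$ and $r^2\le\frac{p+n-2}{q+n-2}$. Then
\[
 \|x+ray\|_{L^q(\Sph^{n-1},\D\sigma(y))}\le\|x+ay\|_{L^p(\Sph^{n-1},\D\sigma(y))}
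 \qquad\text{for } x\in\RR^n,\ a\in\RR .
\]
\end{corollary}

The corollary is clear for $x=0$, because $|r|\le1$. Otherwise we scale to
$|x|=1$. Then $x\cdot y$ has the same law under $\sigma$ as $\cos\theta$ under
$\nu_{n-2}$, so the claim is \eqref{hyper} with $m=n-2$.

\begin{proof}[Proof of Theorem~\ref{thm-ultra}]
For $g\in C^1[-1,1]$ we have
\begin{equation}\label{parts}
 (m+1)\int g(\cos\theta)\cos\theta\D\nu_m
 =\int g'(\cos\theta)\sin^2\theta\D\nu_m .
\end{equation}
For $m>-1$ this is an integration by parts on $[0,\pi]$, and for $m=-1$ both
sides vanish. Let $\alpha\in\{p,q\}$ and put
$\lambda_\alpha=\frac{\alpha+m}{m+2}>0$. The condition on $r$ reads
$\lambda_qr^2\le\lambda_p$.

We begin with the necessity. Taking $g(u)=u$ in \eqref{parts} gives
$\int\cos^2\theta\D\nu_m=\frac1{m+2}$. Expanding as in \eqref{taylor}, we find
$\|1+bz\|_{L^\alpha(\nu_m)}^2=1+\lambda_\alpha b^2+O(|b|^3)$ as $b\to0$. Thus
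\eqref{hyper} implies $\lambda_qr^2\le\lambda_p$.

For the sufficiency fix $\eps>0$ and set
\[
 w=1+2b\cos\theta+b^2,\qquad \phi(w)=(w+\eps)^{\frac\alpha2},\qquad
 J(b)=\int\phi(w)\D\nu_m .
\]
The function $J$ is smooth and even, and
\begin{align*}
 J''(b)&=\int\bigl(4(\cos\theta+b)^2\phi''(w)+2\phi'(w)\bigr)\D\nu_m,\\
 (m+1)J'(b)&=2(m+1)\int(\cos\theta+b)\phi'(w)\D\nu_m\\
 &=b\int\bigl(4\sin^2\theta\,\phi''(w)+2(m+1)\phi'(w)\bigr)\D\nu_m,
\end{align*}
where the last step uses \eqref{parts}. Since
$(\cos\theta+b)^2+\sin^2\theta=w$, it follows that $(b^{m+1}J')'=b^{m+1}K$ for
$b>0$, where
\begin{align*}
 K(b)&=\int\bigl(4w\phi''(w)+2(m+2)\phi'(w)\bigr)\D\nu_m\\
 &=\alpha\int\Bigl(m+2+(\alpha-2)\frac{w}{w+\eps}\Bigr)
 \phi(w)^{1-\frac2\alpha}\D\nu_m .
\end{align*}
As $J'(0)=0$, we arrive at the counterpart of \eqref{green},
\[
 J'(b)=b\int_0^1t^{m+1}K(tb)\D t\qquad\text{for } b\ge0 .
\]
The factor $m+2+(\alpha-2)\frac w{w+\eps}$ lies between the positive numbers
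$m+2$ and $m+\alpha$. Hence $K>0$, and $J$ increases on $[0,\infty)$.

If $\alpha=p$, this factor is at least $m+p$, and the argument for \eqref{jensen}
gives $K(tb)\ge p(m+p)J(b)^{1-2/p}$ for $0\le t\le1$. Consequently
$(J^{2/p})'\ge2\lambda_pb$. If $\alpha=q$, the factor is at most $m+q$, and
$s\mapsto s^{1-2/q}$ is concave and nondecreasing. All the inequalities are then
reversed, and $(J^{2/q})'\le2\lambda_qb$. We integrate from $0$, let $\eps\to0$,
and use that $J$ is even. For $\lambda_qr^2\le\lambda_p$ and $b\in\RR$ this yields
\[
 \|1+rbz\|_{L^q(\nu_m)}^2\le1+\lambda_qr^2b^2\le1+\lambda_pb^2
 \le\|1+bz\|_{L^p(\nu_m)}^2 .\qedhere
\]
\end{proof}

The argument passes through the exponent $2$, so it does not address the ranges
$p<q<2$ and $2<p<q$.

\end{document}
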